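\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Localization and sharp boundary growth of the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary. We prove that its Szeg\H{o} kernel obeys H\"ormander's localization principle at every local holomorphic peak point, and that it satisfies the optimal bound $S_\Omega\gtrsim\delta_\Omega^{-1}$. This solves two problems of Wu and Xing. More precisely, $S_\Omega$ is comparable to the integral of the Bergman kernel along an inward segment. At $C^2$ peak points it is asymptotic to the integral along the normal.

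\bigskip
\noindent{\sc Mathematics Subject Classification} (2020): 32A25, 32A35, 32A40, 32W05.

\smallskip
\noindent{\sc Keywords}: Hardy space, Szeg\H{o} kernel, Bergman kernel, $\db$-equation, Lipschitz domain
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with boundary distance $\delta_\Omega$. Much of what is known about its Bergman kernel $K_\Omega(z)=K_\Omega(z,z)$ near the boundary rests on a localization principle and on a universal lower bound. The former goes back to H\"ormander.

\begin{theorem}[cf. \cite{H65}; see also \cite{N}, Theorem 3.7.3]\label{th:H}
If $z^0\in\partial\Omega$ is a local holomorphic peak point, then
\begin{equation}\label{eq:H}
\lim_{z\to z^0}\frac{K_{\Omega\cap U}(z)}{K_\Omega(z)}=1\quad\text{for every neighborhood $U$ of $z^0$.}
\end{equation}
\end{theorem}

The hypothesis means that, for some neighborhood $V$ of $z^0$, there is $h\in\mathcal O(\Omega\cap V)\cap C(\overline{\Omega\cap V})$ with $h(z^0)=1$ and $|h|<1$ at all other points. Wu and Xing \cite{WX} asked for the same principle for the Szeg\H{o} kernel $S_\Omega$.

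\begin{problem}\label{pr:1}
Suppose that two smooth bounded pseudoconvex domains $\Omega'\subset\Omega$ coincide near a local holomorphic peak point $z^0$. Must $S_\Omega(z)/S_{\Omega'}(z)$ tend to $1$ as $z\to z^0$?
\end{problem}

They obtained this under an additional transversality condition (HTTP) on the slices of $\Omega$ parallel to the complex tangent space at $z^0$. Jaiswal \cite{J} proved a localization result for generalized decoupled domains. We answer Problem \ref{pr:1} in full. Neither smoothness nor the inclusion is needed.

\begin{theorem}\label{th:loc}
Let $\Omega,\Omega'\subset\C^n$ be bounded pseudoconvex domains with Lipschitz boundary, and suppose that $\Omega\cap U=\Omega'\cap U$ for a neighborhood $U$ of $z^0\in\partial\Omega$. Then $S_\Omega\approx S_{\Omega'}$ near $z^0$. If $z^0$ is a local holomorphic peak point, then
$$
\frac{S_\Omega(z)}{S_{\Omega'}(z)}\to1\qquad(z\to z^0).
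$$
\end{theorem}

The universal lower bound is $K_\Omega\gtrsim\delta_\Omega^{-2}$ (cf.\ \cite{OT}, \cite{Fu}). Its counterpart is the second problem of \cite{WX}.

\begin{problem}\label{pr:2}
Does $S_\Omega\gtrsim\delta_\Omega^{-1}$ hold on every smooth bounded pseudoconvex domain?
\end{problem}

Chen and Fu \cite{CF} proved this for convex domains, and with a logarithmic loss for $\delta$-regular domains. Wu and Xing obtained the non-tangential bound $|z-z^0|^{-1/3}$ in $\C^2$. The best general result so far is due to Xing \cite{X}: if $\partial\Omega$ is $C^2$, then $S_\Omega\gtrsim\delta_\Omega^{-1}|\log\delta_\Omega|^{-1-\eps}$ near $\partial\Omega$ for every $\eps>0$. The removal of the logarithm is left open in \cite{X}, where the question is attributed to Ohsawa. We prove

\begin{theorem}\label{th:low}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary. Then there is a constant $C>0$ such that
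$$
S_\Omega(z)\ge C\delta_\Omega(z)^{-1},\qquad z\in\Omega.
$$
\end{theorem}

\begin{remark}
The exponent is optimal, and the limit in Theorem \ref{th:loc} can fail without a peak function. Take a smooth convex function $\psi\ge0$ on $\R$ that vanishes exactly on $(-\infty,1]$. The smooth convex domains $\Omega_R=\{(z',z_n):\psi(|z'|^2/R^2)+|z_n|^2<1\}$ coincide near $(0',1)$. The monomials form an orthogonal basis of $H^2(\Omega_R)$, and $\int_{\partial\Omega_R}|z_n|^{2k}dS$ tends to the area $c_nR^{2n-2}$ of $\{|z'|\le R,\ |z_n|=1\}$ as $k\to\infty$. Hence
$$
(1-|z_n|^2)\,S_{\Omega_R}((0',z_n))\to c_n^{-1}R^{2-2n}\qquad(z_n\to1).
$$
\end{remark}

The bounds of \cite{CF} and \cite{X} come from comparing $S_\Omega$ with $\delta_\Omega K_\Omega$, in response to Stein's question \cite[p.~20]{St} on the relation between the two kernels. This cannot give Theorem \ref{th:low}, because Xing \cite{X} constructed smooth domains on which $S_\Omega\gtrsim\delta_\Omega K_\Omega$ is false. To state a comparison that always holds, we need the following notion.

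\begin{definition}\label{de:1}
A unit vector $e$ is an inward direction at $z^0\in\partial\Omega$ if there are $r_0\in(0,1)$ and a real Lipschitz function $\rho$ on $\C^n$ such that $\rho(z+te)=\rho(z)+t$ for $t\in\R$ and
$$
\Omega\cap B(z^0,4r_0)=\{\rho>0\}\cap B(z^0,4r_0).
$$
In this case we put
$$
I(z)=\int_0^{r_0}K_\Omega(z+te)\,dt,\qquad z\in\Omega\cap B(z^0,r_0).
$$
\end{definition}

Thus $\partial\Omega$ is Lipschitz exactly when each of its points has an inward direction.

\begin{theorem}\label{th:comp}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary, and let $e$ be an inward direction at $z^0\in\partial\Omega$.
\begin{enumerate}
\item We have $S_\Omega(z)\approx I(z)$ for all $z\in\Omega$ near $z^0$.
\item Suppose that $\partial\Omega$ is $C^2$ near $z^0$, that $e$ is the inner normal at $z^0$, and that \eqref{eq:H} holds (for instance, $z^0$ is a local holomorphic peak point). Then $S_\Omega(z)/I(z)\to1$ as $z\to z^0$.
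\end{enumerate}
\end{theorem}

The model for Theorem \ref{th:comp} is the classical case of rigid domains, where the Bergman kernel is a derivative of the Szeg\H{o} kernel (cf.\ \cite{NRSW}). In general we integrate inward translates of the Bergman kernel to obtain a local Hardy function. We then make it global by solving a $\db$-equation in the Sobolev space $W^{1/2}$. This equation replaces the $\db_b$-equation used in \cite{WX}, and together with H\"ormander's peak function argument it also gives Theorem \ref{th:loc}. Sobolev solvability of $\db$ is due to Kohn \cite{K} for smooth boundaries and to Harrington \cite{Ha} for finitely differentiable ones, and Harrington's work is also used in \cite{X}. We prove it for Lipschitz boundaries in Theorem \ref{th:dbar}.

\section{Preliminaries}

From now on $\Omega$ is a bounded pseudoconvex domain with Lipschitz boundary. We write $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_{\partial\Omega}$ for the norms of $L^2(\Omega)$, of the $L^2$ Sobolev space $W^s(\Omega)$, and of $L^2(\partial\Omega,dS)$. Norms of forms are taken coefficientwise. In the situation of Definition \ref{de:1}, with $c=1/\operatorname{Lip}(\rho)\le1$, we have
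\begin{equation}\label{eq:cone}
B(z+te,ct)\subset\Omega,\qquad z\in\overline\Omega\cap B(z^0,r_0),\quad 0<t\le r_0.
\end{equation}

\subsection{Sobolev spaces and smoothing operators}

For an integer $m\ge1$ and a number $\lambda\ge0$, put
$$
[u]^2=\int_\Omega|u|^2e^{-\lambda|z|^2}dV,\qquad
E(t,u)=\inf_{g\in W^m(\Omega)}\big([u-g]+t^m[\nabla^mg]\big).
$$
For $0<s<m$, $W^s(\Omega)$ is the real interpolation space $(L^2(\Omega),W^m(\Omega))_{s/m,2}$ (cf.\ \cite{BL} and \cite[\S2]{JK}). This means that
\begin{equation}\label{eq:norm}
\|u\|_s^2\approx\|u\|^2+\int_0^1\frac{E(t,u)^2}{t^{2s}}\frac{dt}t
\approx\|u\|^2+\sum_{k\ge0}\frac{E(t_k,u)^2}{t_k^{2s}},
\end{equation}
where $t_k=\theta^kt_0$ with $0<\theta<1$ and $0<t_0\le1$. The constants in \eqref{eq:norm} may depend on all the parameters.

\begin{lemma}\label{le:smooth}
Fix $m$. There are constants $C_0>0$ and $r_1\in(0,1)$, independent of $\lambda$, and linear operators $A_t,B_t$ $(0<t\le r_1)$ from $L^2$ forms to forms smooth on $\overline\Omega$, with the following properties. If $u,\db u\in L^2$, then $\db A_tu=A_t\db u+B_tu$. If $u\in L^2$ and $\lambda t\le1$, then
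\begin{equation}\label{eq:smooth}
[A_tu-u]+[B_tu]+t^m[\nabla^mA_tu]\le C_0E(t,u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, there are a finite open cover $\{U_i\}$ of $\overline\Omega$, unit vectors $e_i$, and $c,r_1\in(0,1)$ such that $B(z+te_i,ct)\subset\Omega$ for $z\in\overline\Omega\cap U_i$ and $0<t\le r_1$. Take $\chi_i\in C_0^\infty(U_i)$ with $\sum\chi_i=1$ near $\overline\Omega$. Take $\eta_i\in C_0^\infty(B(e_i,c))$ with $\int P\eta_i\,dV=P(0)$ for every polynomial $P$ on $\R^{2n}$ of degree less than $m$. Define, coefficientwise,
$$
M_iu(z)=\int u(z+t\xi)\eta_i(\xi)\,dV(\xi),\quad
A_tu=\sum_i\chi_iM_iu,\quad B_tu=\sum_i\db\chi_i\wedge M_iu.
$$
On $\Omega\cap U_i$ the operator $M_i$ commutes with derivatives, which gives the formula for $\db A_tu$.

For $z\in\Omega\cap U_i$ and $\xi\in\supp\eta_i$, the segment from $z$ to $z+t\xi$ lies in $\Omega$. If $\lambda t\le1$, the weight varies along it by a factor that is bounded independently of $\lambda$ and $t$. Hence, for $0\le j\le m$, with the left sides taken over $\Omega\cap U_i$,
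$$
t^j[\nabla^jM_iu]\le C[u],\qquad t^j[\nabla^j(M_ig-g)]\le Ct^m[\nabla^mg],
$$
where $C$ is independent of $\lambda$ and $t$. The first bound follows by differentiating the kernel and using Minkowski's inequality. For $j<m$, the second follows from Taylor's formula of order $m-j-1$ for $\nabla^jg$, with integral remainder. For $j=m$ it follows from the boundedness of $M_i$.

Now $A_tu-u=\sum\chi_i(M_iu-u)$ and $B_tu=\sum\db\chi_i\wedge(M_iu-u)$. By the Leibniz rule, the left side of \eqref{eq:smooth} is at most $C_0[u]$, and at most $C_0t^m[\nabla^mu]$ if $u\in W^m$. Apply these two bounds to $u-g$ and $g$ respectively.
\end{proof}

\subsection{Hardy space and the Szeg\H{o} kernel}

Let $h^2(\Omega)$ be the space of harmonic functions whose non-tangential maximal function lies in $L^2(\partial\Omega)$. Such a function $f$ has a non-tangential limit $f^*$ almost everywhere. For $C^2$ boundaries this is the space used in \cite{St} and \cite{WX}.

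\begin{theorem}[cf. \cite{D} and \cite{JK}, \S\S4--5]\label{th:DJK}
A harmonic function $f$ on $\Omega$ belongs to $h^2(\Omega)$ if and only if it belongs to $W^{1/2}(\Omega)$, and then
$$
\|f^*\|_{\partial\Omega}^2\approx\|f\|_{1/2}^2\approx\|f\|^2+\int_\Omega\delta_\Omega|\nabla f|^2dV.
$$
\end{theorem}

The Hardy space is $H^2(\Omega)=h^2(\Omega)\cap\mathcal O(\Omega)$, with norm $\|f^*\|_{\partial\Omega}$. Its reproducing kernel $S_\Omega(z,w)$ satisfies
$$
S_\Omega(z):=S_\Omega(z,z)=\sup\{|f(z)|^2:f\in H^2(\Omega),\ \|f^*\|_{\partial\Omega}\le1\}.
$$

Functions in $W^{1/2}$ have no boundary values in general. We therefore work in the space
$$
X(\Omega)=\{u\in W^{1/2}(\Omega):\db u\in L^2\},\qquad\|u\|_X=\|u\|_{1/2}+\|\db u\|.
$$
Its holomorphic elements form $H^2(\Omega)$.

\begin{lemma}\label{le:trace}
The space $C^\infty(\overline\Omega)$ is dense in $X(\Omega)$. Restriction to $\partial\Omega$ extends to a bounded trace map $X(\Omega)\to L^2(\partial\Omega)$, which equals $f\mapsto f^*$ on $H^2(\Omega)$, and
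\begin{equation}\label{eq:trace}
\|u\|_X\approx\|u\|_{\partial\Omega}+\|\db u\|,\qquad u\in X(\Omega).
\end{equation}
If $\Omega'$ and $U$ are as in Theorem \ref{th:loc}, $\chi\in C_0^\infty(U)$ and $u\in X(\Omega')$, then $\chi u\in X(\Omega)$, and its trace is $\chi$ times the trace of $u$.
\end{lemma}

\begin{proof}
Use Lemma \ref{le:smooth} with $m=1$ and $\lambda=0$. The operators $A_t$ are uniformly bounded on $L^2$ and $W^1$, hence on $W^{1/2}$. For $g\in W^1$, interpolation gives $\|A_tg-g\|_{1/2}\lesssim t^{1/2}\|g\|_1$. So $A_tu\to u$ in $W^{1/2}$ for every $u\in W^{1/2}$. If $u\in X(\Omega)$, then also $\db A_tu=A_t\db u+B_tu\to\db u$ in $L^2$, by \eqref{eq:smooth}. This proves density.

Since $\Delta=4\sum\partial^2/\partial z_j\partial\bar z_j$, there is a unique $u_0\in W_0^1(\Omega)$ with $\Delta u_0=\Delta u$, and $\|u_0\|_1\lesssim\|\db u\|$. Define the trace of $u$ to be $(u-u_0)^*$. Theorem \ref{th:DJK} gives \eqref{eq:trace}. If $u$ is holomorphic, then $u_0=0$. If $u\in C^\infty(\overline\Omega)$, then $u-u_0$ is continuous on $\overline\Omega$ and equals $u$ on $\partial\Omega$, because Lipschitz domains are regular for the Dirichlet problem.

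Finally, $u\mapsto\chi u$ maps $W^s(\Omega')$ boundedly to $W^s(\Omega)$ for $s=0,1$, hence for $s=1/2$. So it maps $X(\Omega')$ boundedly to $X(\Omega)$, and the last assertion follows by density.
\end{proof}

\subsection{The $\db$-operator and an existence theorem in $W^s$}

H\"ormander's theorem \cite[Lemma 4.4.1]{H90} says that, for $\lambda>0$ and $1\le q\le n$, every $\db$-closed $(0,q)$-form $v\in L^2$ can be written as
\begin{equation}\label{eq:hor}
v=\db u\quad\text{with}\quad[u]^2\le\frac2\lambda[v]^2.
\end{equation}
The idea of taking $\lambda$ large is Kohn's \cite{K}. We use it in an iteration that alternates smoothing and correction, in the manner of Nash and Moser.

\begin{theorem}\label{th:dbar}
Let $s>0$ and $1\le q\le n$. For every $\db$-closed $(0,q)$-form $v\in W^s(\Omega)$ there is $u\in W^s(\Omega)$ with $\db u=v$ and $\|u\|_s\le C(\Omega,s)\|v\|_s$. Moreover, $u$ can be chosen smooth on every open subset of $\Omega$ on which $v$ is smooth.
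\end{theorem}

\begin{proof}
Fix $m>s$ and take $C_0,r_1$ from Lemma \ref{le:smooth}. Choose $\theta\in(0,1)$ with $4C_0\theta^{m-s}\le1$, and then put
$$
\lambda=2\theta^{-2m},\qquad t_k=\theta^k\min\{r_1,1/\lambda\}.
$$
We construct $L^2$ solutions $u_k$ of $\db u_k=v$, starting with the solution $u_0$ given by \eqref{eq:hor}. Given $u_k$, write $a_k=E(t_k,u_k)$ and $b_k=E(t_k,v)$. The form
$$
v-\db A_{t_k}u_k=(v-A_{t_k}v)-B_{t_k}u_k
$$
is $\db$-closed. By \eqref{eq:smooth} and \eqref{eq:hor}, it equals $\db y_k$ with $[y_k]\le C_0\theta^m(a_k+b_k)$. Put $u_{k+1}=A_{t_k}u_k+y_k$. Then $\db u_{k+1}=v$, and \eqref{eq:smooth} gives
\begin{gather}
a_{k+1}\le[y_k]+\theta^mt_k^m[\nabla^mA_{t_k}u_k]\le C_0\theta^m(2a_k+b_k),\label{eq:it1}\\
[u_{k+1}-u_k]\le2C_0(a_k+b_k).\label{eq:it2}
\end{gather}

Let $\alpha_k=t_k^{-s}a_k$ and $\beta_k=t_k^{-s}b_k$. By \eqref{eq:it1} and the choice of $\theta$, we have $\alpha_{k+1}\le(\alpha_k+\beta_k)/2$. Since $a_0\le[u_0]\le[v]$, it follows from \eqref{eq:norm} that
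$$
\|\alpha\|_{\ell^2}\le2\alpha_0+\|\beta\|_{\ell^2}\lesssim\|v\|_s.
$$
By \eqref{eq:it2}, the $u_k$ converge in $L^2$ to a solution $u$ with $\|u\|\lesssim\|v\|_s$, and
$$
t_k^{-s}E(t_k,u)\le t_k^{-s}\big(a_k+[u-u_k]\big)\le\alpha_k+2C_0\sum_{j\ge k}\theta^{s(j-k)}(\alpha_j+\beta_j).
$$
Young's inequality and \eqref{eq:norm} give $\|u\|_s\lesssim\|v\|_s$.

For the last assertion, extend $u$ boundedly to $\tilde u\in W^s(\C^n)$. Let $P$ be the orthogonal projection of $L^2_{(0,q-1)}(\C^n)$ onto $\ker\db$. It commutes with translations, so it is a Fourier multiplier and is bounded on $W^s(\C^n)$. Replace $u$ by $(\tilde u-P\tilde u)|_\Omega$. The new solution satisfies $\vartheta u=0$, where $\vartheta$ is the formal adjoint of $\db$. Thus $\Delta u$ is a constant multiple of $\vartheta v$, and interior elliptic regularity applies.
\end{proof}

The next lemma turns a local holomorphic function into a global one with the same value at a given point. Its proof uses the Koszul complex, as in \cite{H67}.

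\begin{lemma}\label{le:glue}
Let $U$ be a neighborhood of $z^0\in\partial\Omega$, and let $\chi\in C_0^\infty(U)$ equal $1$ near $z^0$. There are $r,C_\chi>0$ with the following property. If $f\in\mathcal O(\Omega\cap U)$, and $\chi f$ and $f\db\chi$ belong to $W^{1/2}(\Omega)$, then
$$
|f(w)|\le\sqrt{S_\Omega(w)}\,\big(\|\chi f\|_{\partial\Omega}+C_\chi\|f\db\chi\|_{1/2}\big),\qquad w\in\Omega\cap B(z^0,r).
$$
\end{lemma}

\begin{proof}
Choose $r$ with $\chi=1$ on $B(z^0,3r)$, and put $v=f\db\chi=\db(\chi f)$. It suffices to solve
\begin{equation}\label{eq:van}
\db u=v,\qquad u(w)=0,\qquad\|u\|_{1/2}\lesssim\|v\|_{1/2},
\end{equation}
uniformly in $w$. Indeed, $\chi f-u$ then lies in $H^2(\Omega)$ and takes the value $f(w)$ at $w$, while $\|u\|_{\partial\Omega}\lesssim\|v\|_{1/2}$ by \eqref{eq:trace}.

Consider forms with values in the exterior algebra $\Lambda\C^n$, generated by $\epsilon_1,\dots,\epsilon_n$, with $\db$ acting on each component. Let $\iota$ be the contraction of $\Lambda\C^n$ determined by $\iota\epsilon_j=z_j-w_j$. Fix a smooth function $\kappa$ equal to $0$ on $B(z^0,2r)$ and to $1$ outside $B(z^0,3r)$, and put
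$$
\gamma=\frac{\kappa(z)}{|z-w|^2}\sum_j(\bar z_j-\bar w_j)\epsilon_j.
$$
The $C^2$ norm of $\gamma$ is bounded uniformly for $w\in B(z^0,r)$. We have
$$
\iota\db=\db\iota,\qquad\iota^2=0,\qquad\iota(\gamma\wedge g)+\gamma\wedge\iota g=\kappa g.
$$

Put $v_0=v$ and $v_{p+1}=\db(\gamma\wedge v_p)$. By induction, $v_p$ is a $\db$-closed $(0,p+1)$-form with values in $\Lambda^p\C^n$, it vanishes on $\Omega\cap B(z^0,3r)$, and
$$
\iota v_p=0,\qquad\iota(\gamma\wedge v_p)=v_p,\qquad\|v_p\|_{1/2}\lesssim\|v\|_{1/2}.
$$
The norm bound holds because $\db v_p=0$, so that only $\gamma$ is differentiated. For reasons of degree, $v_n=0$.

Starting from $u_n=0$, we construct by descending induction forms $u_p$, smooth near $w$, with $\db u_p=v_p$, $\iota u_p=0$ and $\|u_p\|_{1/2}\lesssim\|v\|_{1/2}$. Given $u_{p+1}$, the form $\gamma\wedge v_p-u_{p+1}$ is $\db$-closed and smooth near $w$. Write it as $\db y_p$ by Theorem \ref{th:dbar}. Then $u_p=\iota y_p$ has the required properties. Since $y_0$ is smooth near $w$, the function $u_0=\iota y_0$ vanishes at $w$ and solves \eqref{eq:van}.
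\end{proof}

\section{Proof of Theorem \ref{th:loc}}

Assume that $z^0=0$. Take an inward direction $e$, with $r_0$ so small that $B(0,4r_0)\subset U$. Fix $\chi\in C_0^\infty(B(0,r_0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$.

Step 1. Let $H$ be holomorphic in a neighborhood of $\overline\Omega\cap B(0,r_0)$. Suppose that $|H|\le1$ on $\overline\Omega\cap\supp\chi$ and $|H|\le\eps$ on $\overline\Omega\cap\supp\nabla\chi$. We claim that
\begin{equation}\label{eq:loc}
|H(w)|\sqrt{S_{\Omega'}(w)}\le(1+C\eps)\sqrt{S_\Omega(w)}
\end{equation}
for $w\in\Omega$ near $0$, where $C$ is independent of $H$ and $\eps$.

Let $f\in H^2(\Omega')$ have norm at most $1$. By Lemma \ref{le:trace}, the functions $\chi Hf$ and $g_k=fH\,\partial\chi/\partial\bar z_k$ belong to $X(\Omega)$, and
$$
\|\chi Hf\|_{\partial\Omega}\le1,\qquad\|g_k\|_{\partial\Omega}\le C\eps.
$$
Also $\|\db g_k\|\le C\eps\|f\|_{L^2(\Omega')}\le C\eps$, because $fH$ is holomorphic. Hence $\|fH\db\chi\|_{1/2}\le C\eps$ by \eqref{eq:trace}. Applying Lemma \ref{le:glue} to $fH$ and taking the supremum over $f$, we obtain \eqref{eq:loc}.

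The choice $H=1$, $\eps=1$ gives $S_{\Omega'}\lesssim S_\Omega$ near $0$. The hypotheses are symmetric in $\Omega$ and $\Omega'$, so the first assertion follows.

Step 2. Let $h$ be a local peak function at $0$. We may suppose that $r_0$ was chosen so small that $h$ is defined on $\overline\Omega\cap B(0,4r_0)$. Given $\eps\in(0,1)$, choose $j$ with $|h|^j<\eps$ on the compact set $\overline\Omega\cap\supp\nabla\chi$. By \eqref{eq:cone} and uniform continuity, for small $t>0$ the function $H(z)=h(z+te)^j$ satisfies the assumptions of Step 1, and $|H(0)|\ge1-\eps$. Thus
$$
\liminf_{w\to0}\frac{S_\Omega(w)}{S_{\Omega'}(w)}\ge\Big(\frac{1-\eps}{1+C\eps}\Big)^2.
$$
Let $\eps\to0$, and then interchange $\Omega$ and $\Omega'$. \qed

\section{Proof of Theorem \ref{th:low}}

Assume that $z^0=0$, and let $e,\rho,r_0$ be as in Definition \ref{de:1}. The following lemma is an instance of the Lions--Peetre method of real interpolation (cf.\ \cite{BL}). It says that integrating translates gains half a derivative, with no logarithmic loss.

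\begin{lemma}\label{le:int}
Let $0<\tau\le r_0$, and let $t\mapsto g_t$ be a continuous map from $[0,\tau]$ to $L^2(\Omega)\cap\mathcal O(\Omega)$. Define $f\in\mathcal O(\Omega\cap B(0,r_0))$ by
\begin{equation}\label{eq:f}
f(z)=\int_0^\tau g_t(z+te)\,dt.
\end{equation}
If $\varphi\in C_0^\infty(B(0,r_0))$ and $N$ is the $2\tau$-neighborhood of $\supp\varphi$, then
$$
\|\varphi f\|_{1/2}^2\le C_\varphi\int_0^\tau\int_{\Omega\cap N}|g_t|^2\,dV\,dt.
$$
\end{lemma}

\begin{proof}
Put $h_t=\varphi\,g_t(\cdot+te)$ and $\mu(t)=\|g_t\|_{L^2(\Omega\cap N)}$, and let both be zero for $t>\tau$. By \eqref{eq:cone} and the Cauchy estimates,
$$
|g_t(z+te)|^2+t^2|\nabla g_t(z+te)|^2\le Ct^{-2n}\int_{B(z+te,ct)}|g_t|^2dV
$$
for $z\in\Omega\cap\supp\varphi$. Integration in $z$ gives $\|h_t\|+t\|\nabla h_t\|\lesssim\mu(t)$. In particular, $\|\varphi f\|\lesssim\|\mu\|_{L^2}$.

Take $m=1$ and $\lambda=0$ in the definition of $E$, and split the integral $\varphi f=\int_0^1h_t\,dt$ at $\sigma\in(0,1)$. This gives
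$$
\frac{E(\sigma,\varphi f)}\sigma\lesssim\frac1\sigma\int_0^\sigma\mu(t)\,dt+\int_\sigma^1\mu(t)\frac{dt}t.
$$
By Hardy's inequality and its dual, the right side has norm at most $4\|\mu\|_{L^2}$ in $L^2(d\sigma)$. Now use \eqref{eq:norm} with $s=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
For $w\in\Omega$ near $0$, define $f$ by \eqref{eq:f} with
\begin{equation}\label{eq:g}
g_t=K_\Omega(\cdot,w+te).
\end{equation}
The reproducing property gives
\begin{equation}\label{eq:val}
f(w)=\int_0^\tau K_\Omega(w+te)\,dt=\int_0^\tau\|g_t\|^2dt.
\end{equation}
Take $\tau=r_0$, and fix $\chi\in C_0^\infty(B(0,r_0))$ equal to $1$ near $0$. Lemma \ref{le:int}, applied to $\chi$ and its first derivatives, and \eqref{eq:trace} show that
$$
\|\chi f\|_{\partial\Omega}+\|f\db\chi\|_{1/2}\lesssim\sqrt{I(w)}.
$$
Lemma \ref{le:glue} gives $I(w)\lesssim\sqrt{S_\Omega(w)I(w)}$, that is,
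\begin{equation}\label{eq:SI}
S_\Omega(w)\gtrsim I(w)\qquad\text{for $w\in\Omega$ near $0$.}
\end{equation}

We recall why $K_\Omega\gtrsim\delta_\Omega^{-2}$ holds for Lipschitz boundaries. Let $\delta=\delta_\Omega(z)$ be small. By the exterior cone condition there is a point $p$ with $|z-p|\le2\delta$ and $\operatorname{dist}(p,\Omega)\gtrsim\delta$. Let $L$ be the complex line through $z$ and $p$, with an isometric complex coordinate $\zeta$ vanishing at $p$. Then $\int_{\Omega\cap L}|\zeta|^{-4}\lesssim\delta^{-2}$ and $|\zeta(z)|^{-4}\gtrsim\delta^{-4}$. The Ohsawa--Takegoshi theorem \cite{OT} extends $\zeta^{-2}$ holomorphically from $\Omega\cap L$ to $\Omega$, multiplying the $L^2$ norm by at most a constant that depends only on $n$ and the diameter of $\Omega$. This proves the bound.

Consequently,
\begin{equation}\label{eq:Ilow}
I(w)\gtrsim\int_0^{r_0}\frac{dt}{(\delta_\Omega(w)+t)^2}\ge\frac1{2\delta_\Omega(w)}.
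\end{equation}
By \eqref{eq:SI} and compactness, the theorem holds near $\partial\Omega$. On the rest of $\Omega$ it suffices to test with a constant function.
\end{proof}

\section{Proof of Theorem \ref{th:comp}}

After a translation and a unitary transformation we have $z^0=0$ and $e=(1,0,\dots,0)$. Write $\partial_1=\partial/\partial z_1$ and $D_r=\Omega\cap B(0,r)$. By \eqref{eq:cone}, $K_\Omega(w+te)\lesssim t^{-2n}$, and by \eqref{eq:Ilow}, $I(w)\to\infty$ as $w\to0$. Hence, for each fixed $\tau\in(0,r_0]$,
\begin{equation}\label{eq:tail}
\int_\tau^{r_0}K_\Omega(w+te)\,dt=o(I(w))\qquad(w\to0).
\end{equation}

Step 1. We prove (1). Let $0<r\le r_0/3$, $w\in D_{r/4}$ and $f\in H^2(\Omega)$. Then
$$
f(w)=f(w+re)-2\int_0^{r/2}\partial_1f(w+2te)\,dt.
$$
The extremal property of $K_{D_r}$, applied to $\partial_1f(\cdot+te)$, gives
$$
|\partial_1f(w+2te)|^2\le K_{D_r}(w+te)\int_{D_r}|\partial_1f(z+te)|^2dV(z).
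$$
If $z\in D_r$ and $0<t\le r/2$, then $\zeta=z+te$ lies in $D_{2r}$ and $t<\rho(\zeta)$. The Cauchy--Schwarz inequality and Fubini's theorem therefore give
\begin{equation}\label{eq:up}
|f(w)|\le C_r\|f\|_{\partial\Omega}+\sqrt{J_r(w)Q_r(f)},
\end{equation}
where
$$
J_r(w)=\int_0^{r/2}K_{D_r}(w+te)\,dt,\qquad Q_r(f)=4\int_{D_{2r}}\rho\,|\partial_1f|^2dV.
$$
Since $\rho\lesssim\delta_\Omega$ on $D_{2r}$, Theorem \ref{th:DJK} gives $Q_r(f)\lesssim\|f\|_{\partial\Omega}^2$. The localization theorem of \cite{DFH}, valid on every bounded pseudoconvex domain, gives $K_{D_r}\le C_rK_\Omega$ on $D_{3r/4}$. Thus $S_\Omega\lesssim1+I\lesssim I$ near $0$. Together with \eqref{eq:SI}, this proves (1).

\medskip
From now on we assume the hypotheses of (2). Then $\rho$ is $C^2$ near $0$ and $\nabla\rho(0)=e$. For small $r$, fix $\chi\in C_0^\infty(B(0,3r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2r)$.

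Step 2. We show that $\limsup_{w\to0}S_\Omega(w)/I(w)\le1$. By \eqref{eq:H} and \eqref{eq:tail}, $J_r(w)/I(w)\to1$ for each fixed $r$. For fixed $f\in H^2(\Omega)$, \eqref{eq:up} then gives
$$
\limsup_{w\to0}\frac{|f(w)|^2}{I(w)}\le Q_r(f),
$$
and $Q_r(f)\to0$ as $r\to0$. In view of \eqref{eq:SI}, the unit vectors $k_w=S_\Omega(\cdot,w)/\sqrt{S_\Omega(w)}$ tend weakly to $0$ in $H^2(\Omega)$. Since $W^{1/2}(\Omega)$ embeds compactly in $L^2(\Omega)$, we get $\|k_w\|\to0$.

For $f\in H^2(\Omega)$, Green's formula gives
$$
Q_r(f)\le\int_\Omega\chi\rho\,\Delta|f|^2dV\le\int_{\partial\Omega}\chi|\nabla\rho||f^*|^2dS+\int_\Omega|f|^2\Delta(\chi\rho)\,dV.
$$
To justify this, apply the formula to $f(\cdot+te)$ and let $t\to0$, using Fatou's lemma for the middle integral and dominated convergence on $\partial\Omega$. Taking $f=k_w$ here and in \eqref{eq:up}, we find
$$
\limsup_{w\to0}\frac{S_\Omega(w)}{I(w)}\le\sup_{B(0,3r)}|\nabla\rho|.
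$$
The right side tends to $1$ as $r\to0$.

Step 3. We show that $\liminf_{w\to0}S_\Omega(w)/I(w)\ge1$. The function $a=|\nabla\rho|/(2\partial_1\rho)$ is $C^1$ near $0$, and $a(0)=1$. Given $\eps\in(0,1/2)$, choose $r$ so small that $|a-1|\le\eps$ on $B(0,3r)$. By the divergence theorem,
\begin{equation}\label{eq:div}
\int_{\partial\Omega}\Phi\,dS=-2\int_\Omega\partial_1(a\Phi)\,dV,\qquad\Phi\in C_0^1(B(0,3r)).
\end{equation}
Let $0<\tau<r/2$, and define $f$ by \eqref{eq:f} and \eqref{eq:g}. We estimate the two terms in Lemma \ref{le:glue}.

For $\zeta\in D_r$ we have $K_\Omega(\zeta)^2\le K_{D_r}(\zeta)\int_{D_r}|K_\Omega(\cdot,\zeta)|^2dV$, so that
$$
\int_{\Omega\setminus D_r}|K_\Omega(\cdot,\zeta)|^2dV\le K_\Omega(\zeta)\Big(1-\frac{K_\Omega(\zeta)}{K_{D_r}(\zeta)}\Big).
$$
The $2\tau$-neighborhood of $\supp\nabla\chi$ does not meet $D_r$. Hence Lemma \ref{le:int}, \eqref{eq:H} and \eqref{eq:tail} give
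\begin{equation}\label{eq:err}
\|f\db\chi\|_{1/2}^2=o(I(w))\qquad(w\to0).
\end{equation}

Next we claim that
\begin{equation}\label{eq:main}
\|\chi f\|_{\partial\Omega}^2\le(1+2\eps+C\tau^2)I(w),
\end{equation}
where $C$ is independent of $\tau$ and $w$. For $0<\sigma<r$ and $0\le s\le\tau$, put
$$
G_s=g_s(\cdot+\sigma e),\qquad F_s=\int_s^\tau G_t(\cdot+(t-s)e)\,dt,\qquad Y_s=G_s+2\partial_1F_s.
$$
These functions are holomorphic near $\overline\Omega\cap\supp\chi$. They satisfy $F_\tau=0$, $F_0=f(\cdot+\sigma e)$ and
$$
-2\frac{\partial F_s}{\partial s}=G_s+Y_s,\qquad-2\partial_1F_s=G_s-Y_s.
$$
By \eqref{eq:div},
\begin{align*}
\|\chi F_0\|_{\partial\Omega}^2
&=\Re\int_0^\tau\int_{\partial\Omega}\chi^2F_s\,\overline{(G_s+Y_s)}\,dS\,ds\\
&=\Re\int_0^\tau\int_\Omega\big(a\chi^2(G_s-Y_s)-2F_s\,\partial_1(a\chi^2)\big)\overline{(G_s+Y_s)}\,dV\,ds.
\end{align*}
We have $|G_s-Y_s||G_s+Y_s|\le|G_s|^2+|Y_s|^2$ and $|\partial_1(a\chi^2)|\le C\chi$. So on $\supp\chi$ the real part of the last integrand is at most
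$$
\chi^2(|G_s|^2-|Y_s|^2)+2\eps\chi^2(|G_s|^2+|Y_s|^2)+C|F_s|^2\le(1+2\eps)|G_s|^2+C|F_s|^2.
$$
The integrals of $|G_s|^2$ and $|F_s|^2$ over $\Omega\cap\supp\chi$ are at most $\|g_s\|^2$ and $\tau\int_0^\tau\|g_t\|^2dt$ respectively. By \eqref{eq:val}, this proves \eqref{eq:main} with $f(\cdot+\sigma e)$ in place of $f$. By \eqref{eq:trace}, the functions $\chi f(\cdot+\sigma e)$ are then bounded in $X(\Omega)$, so they converge weakly in $X(\Omega)$ to $\chi f$ as $\sigma\to0$. Their traces converge weakly as well, and \eqref{eq:main} follows.

Finally, $f(w)/I(w)\to1$ by \eqref{eq:val} and \eqref{eq:tail}. Inserting \eqref{eq:err} and \eqref{eq:main} into Lemma \ref{le:glue}, we obtain
$$
\liminf_{w\to0}\frac{S_\Omega(w)}{I(w)}\ge\frac1{1+2\eps+C\tau^2}.
$$
Let first $\tau\to0$ and then $\eps\to0$. \qed

\end{document}
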